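\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tp}{{}^{t}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[The iterated limit of a quaternary of means]{An elementary proof of the theta expression for the iterated limit of a quaternary of means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F55 (Primary), 33C65 (Secondary)}
\keywords{Arithmetic-geometric mean, theta constants, period map, Lauricella hypergeometric series.}

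\begin{document}
\begin{abstract}
Matsumoto and Nakano expressed the iterated limit of four means of four terms by Riemann's theta constants on the three-dimensional complex ball. We prove their theorem from Cauchy's theorem, the Schwarz--Christoffel formula and classical properties of Jacobi's theta functions. One step of the iteration acts on the periods and on the arguments of the theta constants by the same piecewise affine map. This map is expanding, which forces the theta constants to invert the period map. The hypergeometric expression of the limit is proved along the way.
\end{abstract}
\maketitle

\section{Introduction}

The prototype of the results discussed here is Gauss's formula
\[
\frac{a}{M_{\mathrm G}(a,b)}=F\Big(\frac12,\frac12,1;1-\frac{b^2}{a^2}\Big)=\vartheta_{00}(0,\tau)^2
\]
for the arithmetic-geometric mean, where $\tau$ is the period ratio of an elliptic curve determined by $b/a$. J.~M.~Borwein and P.~B.~Borwein \cite{BB91} found two further iterations with formulas of this kind. K.~Koike and H.~Shiga \cite{KS07} extended one of them to three terms by means of Picard curves.

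T.~Kato and K.~Matsumoto \cite{KM09} extended the other to four terms. For $y=(a,b,c,d)$ with $a\ge b\ge c\ge d>0$, define $m(y)=(a',b',c',d')$ by
\begin{equation}\label{eq:m}
\begin{aligned}
a'&=\tfrac14(a+b+c+d), & b'&=\tfrac12\sqrt{(a+d)(b+c)},\\
c'&=\tfrac12\sqrt{(a+c)(b+d)},\quad & d'&=\tfrac12\sqrt{(a+b)(c+d)}.
\end{aligned}
\end{equation}
The entries of $m^n(y)$ have a common limit $M(y)$. Using the differential equations of the Lauricella series $F_D$, they proved
\begin{equation}\label{eq:KM}
\frac{a}{M(y)}=F_D\Big(\frac14,\frac14,\frac14,\frac14,1;x\Big)^2,\qquad
x=\Big(1-\frac{b^2}{a^2},1-\frac{c^2}{a^2},1-\frac{d^2}{a^2}\Big).
\end{equation}
See \cite{MO09} for a version of the underlying transformation with a parameter, and \cite{WYZ26} for related transformations obtained from double integrals.

The main theorem of K.~Matsumoto and R.~Nakano \cite[\S5.1]{MN25} supplies the theta side:
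\begin{equation}\label{eq:MN}
\frac{a}{M(y)}=\frac{\varGamma(3/4)^4}{\pi}\Big(\vartheta_{0000,0000}(\tau(v)^\sharp)^2+\vartheta_{1100,0000}(\tau(v)^\sharp)^2\Big).
\end{equation}
Here $v$ is the period of the curve $w^4=z(z-x_1)(z-x_2)(z-x_3)(z-1)$, and $\tau(v)^\sharp$ lies in the Siegel upper half-space of degree four. Both are recalled in Subsections \ref{ss:hex} and \ref{ss:series}.

Their proof inverts the period map by locating the zeros of theta functions pulled back from an abelian fourfold isogenous to a Prym variety. It then derives a Thomae-type formula from the monodromy group, the Deligne--Mostow description of the ball quotient \cite{DM86}, Hartogs' theorem and a formula of \cite{BB91}. It also needs transformation laws of theta constants under elements of $\mathrm{Sp}(8,\mathbb Q)$. Quoting \eqref{eq:KM} shortens this route, but the Thomae-type formula remains. Nakano's later Thomae-type formula for eight points \cite{Na26a} rests on similar tools.

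In this paper we prove \eqref{eq:KM} and \eqref{eq:MN} without any of these ingredients. We take only definitions from \cite{MN25}. Apart from elementary complex analysis and Euler's integral for $F_D$, we quote only the one-variable theta formulas in Fact \ref{fact}. The proof has three steps, of which the first two are governed by the matrix
\[
H=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}.
\]
\begin{enumerate}
\item The periods are the sides of a hexagon, whose shape is given by three real numbers $(t,r,s)$. We write them as integrals of moving roots of a polynomial, and $H$ commutes with this motion. It follows that $m$ acts on $(t,r,s)$ by $R(t,r,s)=(2t,r+s,r-s)$, followed if necessary by a reflection.
\item The theta constants are series over the Gaussian integers. Riemann's quartic relation, which expresses an invariance under $H$, shows that $R$ acts on them by $m$.
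\item Hence a point and the period of its theta constants move under the same sequence of affine maps. These maps expand distances, and so the two points must coincide.
\end{enumerate}

Several ideas have precedents. The map $R$ is, up to the exchange of $r$ and $s$, the mean generating transformation of \cite{MN25}, and the four theta expressions and their duplication formulas are due to that paper. The motion of roots in the first step appears in Nakano \cite[Proposition 3.2]{Na26b}, who expresses Euler integrals through the sum of the moving roots and applies this to pencils of degrees five and six. We follow the four roots separately and use the triality of $D_4$ given by $H$, in the spirit of the tetragonal construction \cite{Do81}. The series in the second step are Fourier--Jacobi expansions, of the kind used by Shiga \cite{Sh88} for Picard curves. The third step combines the usual coding argument for expanding maps with the classical recovery of the nome from the arithmetic-geometric mean \cite[Chapter 2]{BB87}.

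\section{Periods}

\subsection{The means}
Let
\[
\cC=\{(a,b,c,d)\in\R^4\mid a\ge b\ge c\ge d>0,\ a>d\},
\]
and let $\cC^\circ$ be its interior. We write $y^*=Hy=(a^*,b^*,c^*,d^*)$, so that $2d^*=a-b-c+d$. We have
\begin{gather}
(a^*-b^*,\ b^*-c^*,\ c^*-d^*,\ c^*+d^*)=(c+d,\ b-c,\ c-d,\ a-b),\label{eq:order}\\
4(a'^2,b'^2,c'^2,d'^2)=(a^{*2},\ a^{*2}-d^{*2},\ a^{*2}-c^{*2},\ a^{*2}-b^{*2}).\label{eq:flip}
\end{gather}
Hence $m(\cC)\subset\cC$. Since $d'\ge(c+d)/2$, we have $d\le d'\le a'\le a$ and $a'-d'\le(a-d)/2$. Thus $M(y)$ exists, is positive and is homogeneous of degree one.

\subsection{A hexagon}\label{ss:hex}
Put $P_y(u)=(u-a^2)(u-b^2)(u-c^2)(u-d^2)$. Let $I_1,\dots,I_6$ be the integrals of $|uP_y(u)|^{-1/4}\,du$ over
\[
(a^2,\infty),\quad(b^2,a^2),\quad(c^2,b^2),\quad(d^2,c^2),\quad(0,d^2),\quad(-\infty,0).
\]
They are real analytic on $\cC^\circ$, as one sees by an affine change to a fixed interval. They are continuous on $\cC$. Indeed, at most three zeros of $uP_y(u)$ coincide, so the integrand is bounded in $L^{5/4}$ and is $O(|u|^{-5/4})$ at infinity, locally uniformly in $y$.

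For $y\in\cC^\circ$, the Schwarz--Christoffel integral $\int(uP_y(u))^{-1/4}du$ maps the upper half-plane conformally onto a convex hexagon with sides $I_1,\dots,I_6$. The boundary turns by $\pi/4$ at the image of each of the five zeros. Since it closes up, we have $\sum_j\zeta^{j-1}I_j=0$ for $\zeta=e^{\pi i/4}$. The real and imaginary parts of this relation justify the following definition.

\begin{definition}
For $y\in\cC$ we define $\per(y)=(t,r,s)$ by
\begin{equation}\label{eq:per}
(\sqrt2I_1,\ I_2,\ \sqrt2I_3,\ I_4,\ \sqrt2I_5)=I_6\cdot(t,\ 1-r,\ r-s,\ s,\ t-r-s).
\end{equation}
In particular, $0\le s\le r\le1$ and $t>r+s$.
\end{definition}

The substitution $z=1-u/a^2$ carries the six intervals to $(-\infty,0)$, $(0,x_1)$, \dots, $(1,\infty)$. In \cite{MN25} the $j$-th of these is lifted to a path $L_j$ on the curve, with $\arg w=(6-j)\pi/4$. With $\rho(z,w)=(z,iw)$ and $\gamma_j=(1-\rho^2)L_j$, the period $v$ is the vector of integrals of $dz/w$ over
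\[
\gamma_6,\qquad(1-\rho)\gamma_1,\qquad-(1-\rho)\gamma_3-\gamma_4,\qquad-\rho\gamma_4 .
\]
The integral over $\gamma_j$ is $2\sqrt a\,\zeta^{j-6}I_j$, and $\rho$ multiplies it by $-i$. Therefore
\begin{equation}\label{eq:v}
v=2\sqrt a\,I_6\cdot\tp(1,-t,ir,s).
\end{equation}
The same substitution turns $I_6$ into Euler's integral:
\begin{equation}\label{eq:Euler}
\sqrt a\,I_6=\sqrt2\,\pi\,F_D\Big(\frac14,\frac14,\frac14,\frac14,1;x\Big).
\end{equation}

\begin{lemma}\label{lem:hex}
\begin{enumerate}
\item If $y\in\cC^\circ$, $\tilde y\in\cC$ and $\per(\tilde y)=\per(y)$, then $\tilde y$ is a positive multiple of $y$.
\item Uniformly on $\cC$, we have $\pi t\sim\log(1/x_3)$ as $x_3\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The numbers $I_j(\tilde y)$ are proportional to the $I_j(y)$. Hence $\tilde y\in\cC^\circ$, and the two hexagons are similar. The similarity induces an automorphism of the upper half-plane which fixes $0$ and $\infty$ and takes $a^2,\dots,d^2$ to $\tilde a^2,\dots,\tilde d^2$. It is a dilation.

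(2) We have $\sqrt a\,I_6\to\sqrt2\pi$ by \eqref{eq:Euler}, and
\[
\sqrt a\,I_1=\int_0^\infty\big(z(z+x_1)(z+x_2)(z+x_3)(z+1)\big)^{-1/4}dz=\log(1/x_3)+O(1).
\]
Indeed, the intervals $(0,x_3)$ and $(1,\infty)$ contribute at most $4$ each. On $(x_3,1)$ the integrand lies between $(z+x_3)^{-1}(z+1)^{-1/4}$ and $z^{-1}$.
\end{proof}

\subsection{The action of the means on periods}
Suppose that $a>b>c>|d|>0$, and put $f_y(z)=P_y(z^2)/z^2$. This even function is negative on the imaginary axis. On the positive real axis it is nonnegative exactly on $(0,|d|]\cup[c,b]\cup[a,\infty)$. It maps the first and the last of these intervals onto $[0,\infty)$ with nonzero derivative.

For $\lambda\ge0$, the eight roots of $f_y=\lambda$ are therefore, up to sign, the entries of a unique vector $y(\lambda)=(a(\lambda),b(\lambda),c(\lambda),d(\lambda))$ such that
\[
a(\lambda)\ge a,\quad 0<\frac{d(\lambda)}d\le1,\quad \re b(\lambda),\,\re c(\lambda)>0,\quad b(\lambda)-c(\lambda)\in\R_{\ge0}\cup i\R_{>0}.
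\]
The roots $b(\lambda)$ and $c(\lambda)$ either lie in $[c,b]$ or are complex conjugate. The path $y(\lambda)$ starts at $y$, and is continuous and piecewise smooth.

\begin{lemma}\label{lem:triality}
If $y\in\cC^\circ$ and $d^*\ne0$, then $y(\lambda)^*=y^*(\lambda)$.
\end{lemma}
\begin{proof}
The right-hand side is defined by \eqref{eq:order}. Write
\[
P_y(u)=u^4-\sigma_1u^3+\sigma_2u^2-\sigma_3u+\varpi^2,\qquad\varpi=abcd.
\]
The matrix $H$ preserves $\sigma_1$ and each of $ab-cd$, $ac-bd$, $bc-ad$. So it preserves the sum of their squares, which is $\sigma_2-6\varpi$, and their product, which is $\sigma_3-\sigma_1\varpi$. Moreover,
\[
16\varpi^*=(a^2+b^2-c^2-d^2)^2-4(ab-cd)^2=\sigma_1^2-4\sigma_2+8\varpi .
\]
Since $P_{y(\lambda)}(u)=P_y(u)-\lambda u$, passing from $y$ to $y(\lambda)$ fixes $\sigma_1,\sigma_2,\varpi$ and adds $\lambda$ to $\sigma_3$. By the identities above, the same holds in passing from $y^*$ to $y(\lambda)^*$. Thus the entries of $y(\lambda)^*$ and their negatives are the roots of $f_{y^*}=\lambda$.

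The first and last entries are real. By continuity they stay in the components of $\{z\in\R\setminus\{0\}\mid f_{y^*}(z)\ge0\}$ in which they start, so they are $a^*(\lambda)$ and $d^*(\lambda)$. The middle entries have positive product, since $\varpi^*$ is constant. Their sum is $a(\lambda)-d(\lambda)>0$ and their difference is $b(\lambda)-c(\lambda)$. Hence they are $b^*(\lambda)$ and $c^*(\lambda)$.
\end{proof}

\begin{definition}
We set $R(t,r,s)=(2t,r+s,r-s)$ and $\iota(t,r,s)=(t+2-2r,2-r,s)$, and write $R_{1}=R$ and $R_{-1}=\iota\circ R$.
\end{definition}

\begin{proposition}\label{prop:per}
Let $y\in\cC$ and $\epsilon=\pm1$ satisfy $\epsilon(a-b-c+d)\ge0$. Then
\[
I_6(m(y))=I_6(y),\qquad\per(m(y))=R_\epsilon\per(y).
\]
\end{proposition}
\begin{proof}
For any $y$ with $a>b>c>|d|>0$, we claim that
\begin{equation}\label{eq:K}
K(y):=2\sqrt2\,\re\int_0^\infty\lambda^{-1/4}\,dy(\lambda)=\big(\sqrt2I_1,\ I_2,\ I_2+\sqrt2I_3,\ -\sgn(d)\sqrt2I_5\big).
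\end{equation}
Each entry of the integral is the integral of $f_y^{-1/4}dz$ along the path of a root, and $2|f_y|^{-1/4}dz=|uP_y(u)|^{-1/4}du$ for $z>0$ and $u=z^2$. The root $a(\lambda)$ runs from $a$ to $\infty$, and $d(\lambda)$ runs from $d$ to $0$. This gives the first and last entries.

For $\lambda>0$, the root $b(\lambda)$ stays in the union of $(c,b)$ and the open first quadrant. It tends to $\infty$, because only the roots $\pm d(\lambda)$ remain bounded. The relevant branch of $f_y^{-1/4}$ is positive on $(c,b)$ and is $O(|z|^{-3/2})$ at infinity. By Cauchy's theorem we may replace the path by $(b,\infty)$. There the branch has argument $\pi/4$ on $(b,a)$ and $\pi/2$ on $(a,\infty)$, which gives the second entry. The same argument in the fourth quadrant gives the third, with the additional interval $(c,b)$. This proves \eqref{eq:K}.

In the proposition we may assume, by continuity, that $y\in\cC^\circ$ and $\epsilon d^*>0$. By \eqref{eq:per} we have $K(y)=I_6\cdot(t,1-r,1-s,r+s-t)$. Lemma \ref{lem:triality} gives
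\[
K(y^*)=HK(y)=I_6\cdot(1,\ t-r,\ t-s,\ r+s-1).
\]
Let primes refer to $m(y)$. By \eqref{eq:flip}, the substitution $u\mapsto(a^{*2}-u)/4$ gives $I_j'=\sqrt2\,I_{7-j}(y^*)$. Hence \eqref{eq:K} and \eqref{eq:per} also give
\[
K(y^*)=I_6'\cdot\Big(1,\ \frac{t'-r'-s'}2,\ \frac{t'-r'+s'}2,\ \epsilon(r'-1)\Big).
\]
Comparing the two expressions, we find $I_6'=I_6$ and
\[
s'=r-s,\qquad r'-1=\epsilon(r+s-1),\qquad t'-r'=2t-r-s,
\]
that is, $(t',r',s')=R_\epsilon(t,r,s)$.
\end{proof}

\section{Theta Constants}

\subsection{Series over the Gaussian integers}\label{ss:series}
For $g,h\in\{0,1\}^k$, we use the notation
\[
\vartheta_{g,h}(z,\tau)=\sum_{n\in\Z^k+g/2}\exp\big(\pi i\,n\tau\,\tp n+2\pi i\,n\,\tp(z+h/2)\big),\qquad\vartheta_{g,h}(\tau)=\vartheta_{g,h}(0,\tau).
\]
For $k=1$ and $j=0,1$, put $\Theta_j(z)=e^{\pi z^2/2}\vartheta_{jj}(z,i)$. Let
\[
\omega=\frac{1+i}2,\qquad\Lambda_0=\Z[i],\qquad\Lambda_1=\Z[i]+\omega,\qquad\chi(k+li)=(-1)^{k+l}.
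\]
The character $\chi$ of $\Lambda_0$ has kernel $(1+i)\Lambda_0=2(\Lambda_0\cup\Lambda_1)$.

\begin{fact}\label{fact}
\begin{enumerate}
\item We have $\Theta_j(iz)=i^j\Theta_j(z)$ and $\overline{\Theta_j(z)}=\Theta_j(\bar z)$.
\item For $\kappa=k+li\in\Lambda_0$, we have $\Theta_j(z+\kappa)=(-1)^{kl}\chi(\kappa)^je^{\pi\bar\kappa z+\pi|\kappa|^2/2}\Theta_j(z)$. In particular, $\Theta_j(z)=O(e^{\pi|z|^2/2})$.
\item The zeros of $\Theta_0$ are simple and form the set $\Lambda_1$, and $\Theta_0(0)^4=\pi/\varGamma(3/4)^4$.
\item The function $\prod_{k=1}^4\Theta_0(z_k)+\prod_{k=1}^4\Theta_1(z_k)$ on $\C^4$ is invariant under $H$.
\end{enumerate}
\end{fact}

These are Jacobi's imaginary transformation, the quasi-periodicity, the zeros and Riemann's relation, all at $\tau=i$; see \cite[Chapter I]{Mu83}, and \cite[Chapters 1 and 2]{BB87} for the value of $\Theta_0(0)$. For (4), write $[gh]=\prod_k\vartheta_{gh}(z_k,i)$ and let $[gh]^*$ be its value at $Hz$. Then add the relations
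\[
2[00]^*=[00]+[01]+[10]+[11],\qquad2[11]^*=[00]-[01]-[10]+[11],
\]
and note that $H$ preserves $\sum z_k^2$.

\begin{definition}
On $\cD=\{(t,r,s)\in\C^3\mid2\re t>|r|^2+|s|^2\}$, we put
\begin{gather*}
\phi_\mu=e^{-\pi t|\mu|^2}\Theta_0(\mu r)\Theta_0(\mu s),\qquad\psi_\mu=e^{-\pi t|\mu|^2}\Theta_1(\mu r)\Theta_1(\mu s),\\
\theta_0=\sum_{\Lambda_0}\phi_\mu,\quad\theta_1=\sum_{\Lambda_1}\phi_\mu,\quad\theta_2=\sum_{\Lambda_0}\chi(\mu)\phi_\mu,\quad\theta_3=\sum_{\Lambda_1}\chi(\mu-\omega)\psi_\mu,\\
Y=(A,B,C,D)=(\theta_0^2+\theta_1^2,\ \theta_0^2-\theta_1^2,\ \theta_2^2-\theta_3^2,\ \theta_2^2+\theta_3^2).
\end{gather*}
\end{definition}

By Fact \ref{fact}(2), these series converge absolutely and are holomorphic on $\cD$. Note that $R(\cD)=\cD$ and $\per(\cC)\subset\cD$.

The matrix $\tau(v)^\sharp$ of \cite{MN25} is defined as follows. Let $U$ be the permutation matrix exchanging the first two coordinates, and set
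\[
\tau=\tau(v)=i\Big(U-\frac{2\,Uv\,\tp vU}{\tp vUv}\Big),\qquad
\tau^\sharp=(E_1\tau-E_2)(E_2\tau+E_1)^{-1},
\]
where $E_1=\diag(1,0,1,1)$ and $E_2=\diag(0,1,0,0)$.

\begin{lemma}\label{lem:series}
Let $(t,r,s)\in\cD$ be real and let $v$ be proportional to $\tp(1,-t,ir,s)$. Then the theta constants at $\tau(v)^\sharp$ with characteristics
\[
(0000,0000),\quad(1100,0000),\quad(0000,1100),\quad(1111,1111)
\]
are $\theta_0$, $\theta_1$, $\theta_2$ and $i\theta_3$, respectively.
\end{lemma}
\begin{proof}
We have $\tau^\sharp_{22}=-1/\tau_{22}$, $\tau^\sharp_{j2}=\tau_{j2}/\tau_{22}$ and $\tau^\sharp_{jk}=\tau_{jk}-\tau_{j2}\tau_{2k}/\tau_{22}$ for $j,k\ne2$. With $S=(s^2-r^2)/2$, this gives
\[
\tau(v)^\sharp=\begin{pmatrix}i(t+S)&-S&r&-is\\-S&i(t-S)&ir&s\\r&ir&i&0\\-is&s&0&i\end{pmatrix},
\]
whose imaginary part is positive definite since $2t>r^2+s^2$. For $\mu=n_2-in_1$ we obtain
\[
\pi i\,n\tau^\sharp\,\tp n=-\pi t|\mu|^2+\pi S\mu^2-\pi(n_3^2+n_4^2)+2\pi i(n_3\,i\mu r+n_4\,\mu s).
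\]
Summation over $n_3$ and $n_4$ yields $e^{-\pi t|\mu|^2}\Theta_j(i\mu r)\Theta_j(\mu s)$, which is $\phi_\mu$ for $j=0$ and $i\psi_\mu$ for $j=1$. Finally, $e^{\pi i(n_1+n_2)}$ equals $\chi(\mu)$ on $\Lambda_0$ and $\chi(\mu-\omega)$ on $\Lambda_1$.
\end{proof}

\subsection{The action of $R$ on theta constants}

\begin{proposition}\label{prop:dup}
Let $p\in\cD$, and let primes denote values at $Rp$. Then
\begin{equation}\label{eq:dup}
\begin{aligned}
4A'&=A+B+C+D, & 4B'^2&=(A+D)(B+C),\\
4C'^2&=(A+C)(B+D),\quad & 4D'^2&=(A+B)(C+D),
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:aux}
A-B-C+D=8\theta_0'\theta_1',\qquad A'-D'=\tfrac12(\theta_0-\theta_2)^2.
\end{equation}
If $p$ is real, then $Y(\iota p)=Y(p)$.
\end{proposition}
\begin{proof}
Put $W(\mu,\nu)=\phi_\mu\phi_\nu+\psi_\mu\psi_\nu$. Fact \ref{fact}(4) for the four arguments $\mu(r+s)$, $\mu(r-s)$, $\nu(r+s)$, $\nu(r-s)$ says that
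\begin{equation}\label{eq:W}
W'(\mu,\nu)=W(\alpha,\beta),\qquad(\alpha,\beta)=(\mu+\nu,\mu-\nu).
\end{equation}
This change of indices maps $(\Lambda_0\cup\Lambda_1)^2$ bijectively onto the set of pairs in $\Lambda_0^2\cup\Lambda_1^2$ with $\chi(\alpha-\beta)=1$. The image lies in $\Lambda_0^2$ exactly when $(\mu,\nu)\in\Lambda_0^2\cup\Lambda_1^2$.

If $\phi$ and $\psi$ are exchanged, each of the four series $\theta_k$ changes sign under $\mu\mapsto i\mu$, and so vanishes. Here we use $\phi_{i\mu}=\phi_\mu$, $\psi_{i\mu}=-\psi_\mu$ and $\chi(i\mu-\omega)=-\chi(\mu-\omega)$. Therefore summing \eqref{eq:W} gives
\begin{align*}
A'&=\sum_{\Lambda_0^2\cup\Lambda_1^2}W'(\mu,\nu)=\sum_{\Lambda_0^2}\frac{1+\chi(\alpha-\beta)}2W(\alpha,\beta)=\frac{\theta_0^2+\theta_2^2}2,\\
D'&=\sum_{\Lambda_0^2\cup\Lambda_1^2}\chi(\mu-\nu)W'(\mu,\nu)=\sum_{\Lambda_0^2}\frac{\chi(\alpha)+\chi(\beta)}2W(\alpha,\beta)=\theta_0\theta_2,\\
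2\theta_0'\theta_1'&=\sum_{\Lambda_0\times\Lambda_1\cup\Lambda_1\times\Lambda_0}W'(\mu,\nu)=\sum_{\Lambda_1^2}\frac{1+\chi(\alpha-\beta)}2W(\alpha,\beta)=\frac{\theta_1^2+\theta_3^2}2 .
\end{align*}
Together with $B'^2=A'^2-(2\theta_0'\theta_1')^2$, these prove \eqref{eq:aux} and the formulas for $A'$, $B'$ and $D'$.

The formula for $C'$ follows by symmetry. Multiplying $r$ or $s$ by $\pm i$ fixes $A$ and $B$ and exchanges $C$ and $D$. At the point $(2t,(1+i)r,(1+i)s)$, the term $\phi_\mu$ becomes $\phi_{(1+i)\mu}$. So $\theta_0$ and $\theta_1$ become $(\theta_0\pm\theta_2)/2$, and $B$ becomes $\theta_0\theta_2=D'$. In other words, $D(t,r,s)=B(t,\omega(r+s),\omega(r-s))$ on $\cD$. Hence
\[
C'=D(2t,r+s,i(r-s))=B(2t,ir+s,r+is)=B(R(t,r,-is)),
\]
and we apply the formula for $B'$ at $(t,r,-is)$.

Lastly, Fact \ref{fact}(2) with $\kappa=2\mu$ gives $\Theta_j(\mu(2-r))=\pm e^{2\pi|\mu|^2(1-r)}\Theta_j(\mu r)$. The sign depends only on $j$ and on whether $\mu\in\Lambda_0$ or $\mu\in\Lambda_1$. So $\iota$ changes each $\theta_k$ at most by a sign.
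\end{proof}

\subsection{Theta constants near the cusp}

\begin{proposition}\label{prop:cusp}
For a sufficiently large $T>2$, the following hold on the set
\[
\Delta=\{p=(t,r,s)\in\R^3\mid t>T,\ 0\le s\le r\le1\}.
\]
\begin{enumerate}
\item As $t\to\infty$, we have $Y(p)\to\Theta_0(0)^4(1,1,1,1)$ and $\log(1-D^2/A^2)=-\pi t+O(1)$, uniformly in $r$ and $s$.
\item The vector $Y(p)$ lies in $\cC$.
\item Put $\epsilon=1$ if $r+s\le1$, and $\epsilon=-1$ otherwise. Then
\[
\epsilon(A-B-C+D)\ge0,\qquad R_\epsilon p\in\Delta,\qquad Y(R_\epsilon p)=m(Y(p)).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
At real points, the substitution $\mu\mapsto\bar\mu$ shows that $\theta_0,\theta_1,\theta_2$ are real and that $\theta_3$ is purely imaginary. Thus $Y$ is real, $A\ge B$ and $C\ge D$. By Fact \ref{fact}(1) and (3), the function $\Theta_0$ is positive on $\R$, and $\Theta_0(\omega r)$ is real with the sign of $1-r$ for $r\in[0,2]$.

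Let $t\to\infty$. Uniformly for $r,s\in[0,2]$, we have $\theta_0,\theta_2\to\Theta_0(0)^2$ and $\theta_1,\theta_3\to0$. The four shortest vectors in the respective sums give
\begin{align}
\theta_0-\theta_2&=(8+o(1))\,e^{-\pi t}\,\Theta_0(r)\Theta_0(s),\label{eq:as1}\\
\theta_1&=(4+o(1))\,e^{-\pi t/2}\,\Theta_0(\omega r)\Theta_0(\omega s).\label{eq:as2}
\end{align}
The second formula is uniform even near $r=1$ or $s=1$. Indeed, on $[0,2]$ the only zero of $\Theta_0(\omega r)$ is the simple zero $r=1$, where $\Theta_0(\mu r)$ vanishes for every $\mu\in\Lambda_1$. By Cauchy's estimate and Fact \ref{fact}(2), the quotient $\Theta_0(\mu r)/\Theta_0(\omega r)$ is $O(e^{5\pi|\mu|^2})$ on $[0,2]$.

Write $p=Rq$ with $q=(t,r+s,r-s)/2$. By \eqref{eq:aux} and \eqref{eq:as1} at $q$, the number $e^{\pi t}(A-D)(p)$ lies between two positive constants. This proves (1) and $A>D$. The entries of $Y(p)$ are positive for large $t$, and \eqref{eq:dup} gives
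\[
4(B^2-C^2)(p)=(A-B)(q)\cdot(C-D)(q)\ge0 .
\]
This proves (2).

By \eqref{eq:aux} and \eqref{eq:as2} at $Rp$, the number $A-B-C+D$ is a nonnegative multiple of $1-r-s$. The map $R_\epsilon$ preserves the inequalities $0\le s\le r\le1$, and it takes $t$ into $[2t-2,2t]$. So $R_\epsilon p\in\Delta$. Finally, $Y(R_\epsilon p)=Y(Rp)$ has positive entries by (2), and thus equals $m(Y(p))$ by \eqref{eq:dup}.
\end{proof}

\section{Main Result}

\subsection{The inverse of the period map}

\begin{proposition}\label{prop:inv}
For $p\in\Delta$, we have $\per(Y(p))=p$ and $M(Y(p))=\Theta_0(0)^4$.
\end{proposition}
\begin{proof}
Define $p_n=(t_n,r_n,s_n)\in\Delta$ by $p_0=p$ and $p_{n+1}=R_{\epsilon_n}p_n$, with $\epsilon_n$ as in Proposition \ref{prop:cusp}(3). Then $Y(p_n)=m^n(Y(p))$, $t_n\le2^nt_0$ and $t_n\to\infty$. The value of $M(Y(p))$ follows from Proposition \ref{prop:cusp}(1).

Put $\tilde p_n=(\tilde t_n,\tilde r_n,\tilde s_n)=\per(Y(p_n))$. By Propositions \ref{prop:cusp}(3) and \ref{prop:per}, we have $\tilde p_{n+1}=R_{\epsilon_n}\tilde p_n$ with the same signs $\epsilon_n$. Both $R_1$ and $R_{-1}$ multiply distances in the $(r,s)$-plane by $\sqrt2$. Since $(r_n,s_n)$ and $(\tilde r_n,\tilde s_n)$ stay in the unit square, they coincide for every $n$.

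Consequently $\tilde t_n-t_n=2^n(\tilde t_0-t_0)$. On the other hand, $\tilde t_n/t_n\to1$ by Lemma \ref{lem:hex}(2) and Proposition \ref{prop:cusp}(1). Thus $\tilde t_n-t_n=o(2^n)$, and $\tilde t_0=t_0$.
\end{proof}

\subsection{The iterated limit}
When $a=b=c=d$, the period is the cusp $t=\infty$. There the theta constants are understood as their limits as $x\to0$ along $\cC$.

\begin{theorem}\label{thm:main}
The formulas \eqref{eq:KM} and \eqref{eq:MN} hold for all $a\ge b\ge c\ge d>0$. More precisely, for $y\in\cC$ we have
\begin{equation}\label{eq:main}
Y(\per(y))=\frac{\pi}{\varGamma(3/4)^4}\cdot\frac{y}{M(y)}.
\end{equation}
\end{theorem}
\begin{proof}
Let $y\in\cC$. By Proposition \ref{prop:per} and \eqref{eq:Euler},
\[
I_6(y)=\lim_{n\to\infty}I_6(m^n(y))=\sqrt2\,\pi\,M(y)^{-1/2}.
\]
By \eqref{eq:Euler} again, this is \eqref{eq:KM}. It also shows that $M$ is continuous on $\cC$ and real analytic on $\cC^\circ$.

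The points $y\in\cC^\circ$ with $t>T$ form an open set, which is nonempty by Lemma \ref{lem:hex}(2). For such $y$, the vectors $Y(\per(y))$ and $y$ have the same period by Proposition \ref{prop:inv}. So $Y(\per(y))=ky$ with $k>0$, by Lemma \ref{lem:hex}(1). Applying $M$ gives $kM(y)=\Theta_0(0)^4$, which is \eqref{eq:main} on this open set.

Both sides of \eqref{eq:main} are real analytic on the convex set $\cC^\circ$ and continuous on $\cC$. Hence it holds on $\cC$. Its first entry is \eqref{eq:MN}, by \eqref{eq:v} and Lemma \ref{lem:series}.

If $a=b=c=d$, then both sides of \eqref{eq:KM} equal $1$. The same is true of \eqref{eq:MN}, by Lemma \ref{lem:hex}(2) and Proposition \ref{prop:cusp}(1).
\end{proof}

\begin{remark}
By Lemma \ref{lem:series}, the entries of $Y$ are the functions $a(v)$, $b_1(v)$, $b_2(v)$, $b_3(v)$ of \cite{MN25}. So Theorem \ref{thm:main} also contains, for $y\in\cC$, the inversion formula $x_j=1-b_j(v)^2/a(v)^2$ and the analogue of Jacobi's formula in that paper. For $a>b=c=d$ we have $r=s=0$ and $\tau(v)^\sharp=\diag(it,it,i,i)$, and we recover the Borweins' formula
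\[
\frac a{M(a,b,b,b)}=\vartheta_{00}(it)^4+\vartheta_{10}(it)^4=F\Big(\frac14,\frac34,1;1-\frac{b^2}{a^2}\Big)^2 .
\]
\end{remark}

\end{document}
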